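\documentclass[runningheads,envcountsect,envcountsame]{llncs}

\usepackage{amsmath,amssymb,bm,tikz}

\newcommand{\mat}{\bm}
\newcommand{\bl}{\bullet}
\newcommand{\Stoch}{\ensuremath{\mathsf{Stoch}}}
\newcommand{\Syn}{\ensuremath{\mathsf{Syn}_G}}
\newcommand{\cut}{\ensuremath{\mathsf{cut}_X}}
\newcommand{\QED}{\hspace*{\fill}$\square$}
\tikzset{bx/.style={draw,fill=white,minimum height=5mm,minimum width=6mm,inner sep=1pt},
         cp/.style={circle,fill,inner sep=1.5pt}}

\begin{document}

\title{Comb Disintegration by Division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Jacobs, Kissinger and Zanasi showed that a full-support distribution on three
finite variables factors uniquely into a 2-comb and a channel. They used this to
compute the effect of an intervention from observational data. Their proof builds
the comb from two disintegrations, verifies the result diagrammatically, and then
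argues separately for uniqueness.

We give a proof with a single unknown. The comb has to be the entrywise quotient
of the distribution by the channel, and this quotient is a comb for exactly one
channel. Existence and uniqueness thus follow from the same line of calculation,
with no auxiliary results. We deduce the identification theorem for a single
intervention, and determine how far its support assumption can be relaxed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Observed correlations do not by themselves tell us what would happen if we forced
a variable to take some value. With assumptions on the causal structure they
sometimes do, even in the presence of hidden common causes. Pearl's
\emph{front-door} criterion~\cite{Pearl} is the best-known instance, and Tian and
Pearl~\cite{TP} gave a general condition for interventions on one variable.

Jacobs, Kissinger and Zanasi~\cite{JKZ} explained these results in terms of string
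diagrams. Their main result is \emph{comb disintegration}: a full-support state on
$A\otimes B\otimes C$ splits in exactly one way into a channel $\mat g\colon A\to B$
and a \emph{2-comb} $\mat f$, which is a process with a hole for $\mat g$. An
intervention is then computed by reconnecting the two parts. These are
Theorems~6.3 and~8.1 in the arXiv version of~\cite{JKZ}, which is the version we
refer to throughout.

In this paper we shorten the proof of comb disintegration. The original argument
disintegrates the state twice, assembles $\mat f$ from two of the three pieces,
and recovers the state using caps, cups and the comonoid laws. It then proves
uniqueness of $\mat g$ from uniqueness of disintegration, and uniqueness of
$\mat f$ by cancelling matrix entries. Our observation is that this last
cancellation, if performed \emph{first}, removes the need for a construction. It
eliminates $\mat f$ from the problem, and the comb condition turns into an
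equation whose only solution is the required $\mat g$. The conditional
distribution of $C$ is never formed, the factorisation needs no verification, and
there is no second argument for uniqueness.

The diagrammatic approach has since been developed in several directions. Lorenz
and Tull~\cite[\S7.2]{LT} extend the identification theorem to general
interventions by the original argument. Sarkis and Zanasi~\cite{SZ} recast it with
graded diagrams, and Friend and Kissinger~\cite{FK} prove a quantum analogue by
computing matrix elements. Stein and Sz\'eles~\cite{SS} develop combs within atomic
Markov categories with conditionals, by way of contraction identities. Jacobs,
Sz\'eles and Stein~\cite{JSS} treat causal inference without combs, using a
calculus of comparators and normalisation boxes. These works aim at greater
generality or at a graphical calculus. Our aim is the most direct proof of the
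original statement.

The formulas we arrive at are old. The two factors are instances of the
\emph{c-factors} of Tian and Pearl~\cite{TP}, who obtain them as products of
conditionals by induction along a topological order. The same grouping of the
chain rule appears in information theory as causal conditioning~\cite{Kramer}.
Dividing a distribution by a conditional is the idea behind inverse probability
weighting and the \emph{fixing} operation~\cite{RERS}. What we contribute is the
argument: the divisor is left unknown, and the comb condition is used to solve
for it.

Section~\ref{sec:stoch} recalls the definitions, and Section~\ref{sec:comb}
contains the whole proof of comb disintegration. Section~\ref{sec:smoking}
illustrates it on the smoking example, and Section~\ref{sec:general} derives the
general identification theorem. Section~\ref{sec:zeros} deals with zero
probabilities, and Section~\ref{sec:conclusion} concludes.

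\section{Stochastic Matrices and Combs}\label{sec:stoch}

We work in the category \Stoch{} of finite sets and stochastic matrices, with
$\otimes$ the cartesian product on objects and $I$ a singleton. Inputs are written
as subscripts and outputs as superscripts. A bullet in place of an index means
that the index is summed over, so that
$\mat\omega^{ij\bl}=\sum_k\mat\omega^{ijk}$. A \emph{channel}
$\mat g\colon A\to B$ is thus a non-negative matrix with $\mat g_i^{\bl}=1$ for all
$i\in A$. A \emph{state} is a channel out of $I$, and it has \emph{full support} if
none of its entries is zero.

Combs come from the theory of quantum networks~\cite{CDP}. The factorisation
involves 2-combs with trivial first input, for which Definition~6.2 of~\cite{JKZ}
reads as follows.

\begin{definition}\label{def:comb}
A non-negative matrix $\mat f\colon B\to A\otimes C$ is a \emph{2-comb} if there is
a state $\mat a\colon I\to A$ such that $\mat f_j^{i\bl}=\mat a^i$ for all $i\in A$
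and $j\in B$.
\end{definition}

\noindent Summing over $i$ shows that a 2-comb is automatically a channel. The
condition says that the output $A$ is produced before the input $B$ is read.

We can therefore insert a channel $\mat g\colon A\to B$ between the two, keeping a
copy of its input and of its output. Copy maps (black dots), caps and cups are all
products of Kronecker deltas, so they merely identify indices. The resulting
matrix has the entries shown on the right, with no summation:
\[
\begin{tikzpicture}[scale=.6,baseline=0pt]
\draw (0,-2)--(2.4,-2)--(2.4,2)--(0,2)--(0,1.4)--(1.6,1.4)--(1.6,-1.4)--(0,-1.4)--cycle;
\node at (2,0) {$\mat f$};
\draw (.6,-1.4)--(.6,1.4);
\node[bx] at (.6,0) {$\mat g$};
\node[cp] at (.6,-.95) {};
\node[cp] at (.6,.95) {};
\draw (.6,-.95) to[out=180,in=-90] (-1.5,0) -- (-1.5,2.5) node[above] {$A$};
\draw (.6,.95) to[out=180,in=-90] (-.5,1.5) -- (-.5,2.5) node[above] {$B$};
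\draw (.6,2)--(.6,2.5) node[above] {$C$};
\end{tikzpicture}
\qquad\qquad
(i,j,k)\ \longmapsto\ \mat f_j^{ik}\,\mat g_i^j .
\]

\section{Factorising by Division}\label{sec:comb}

We can now state and prove comb disintegration. It costs nothing to assume full
support only for the marginal on $A\otimes B$.

\begin{theorem}\label{thm:comb}
Let $\mat\omega\colon I\to A\otimes B\otimes C$ be a state with
$\mat\omega^{ij\bl}>0$ for all $i,j$, for instance a state with full support. Then
there is exactly one pair of a 2-comb $\mat f\colon B\to A\otimes C$ and a channel
$\mat g\colon A\to B$ such that
\begin{equation}\label{eq:fact}
\mat\omega^{ijk}=\mat f_j^{ik}\,\mat g_i^j\qquad\text{for all }i,j,k.
\end{equation}
\end{theorem}

\begin{proof}
Since $\mat\omega^{ij\bl}>0$, equation~\eqref{eq:fact} says precisely that $\mat g$
has no zero entry and $\mat f_j^{ik}=\mat\omega^{ijk}/\mat g_i^j$. For any channel
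$\mat g$ without zero entries, this quotient satisfies
\[
\mat f\text{ is a 2-comb}
\iff
\mat\omega^{ij\bl}=\mat a^i\,\mat g_i^j\ \text{ for some state }\mat a
\iff
\mat g_i^j=\frac{\mat\omega^{ij\bl}}{\mat\omega^{i\bl\bl}} .
\]
The first step is Definition~\ref{def:comb}. In the second, summing over $j$ forces
$\mat a^i=\mat\omega^{i\bl\bl}$, which is indeed a state. The last formula defines a
channel without zero entries, so there is exactly one solution. \QED
\end{proof}

\noindent The proof is also the procedure for computing the factors: normalise the
marginal $\mat\omega^{ij\bl}$ over $j$ to get $\mat g$, then divide $\mat\omega$ by
$\mat g$ to get $\mat f$. Ordinary disintegration~\cite{CJ} is the special case
$C=I$.

\section{The Smoking Scenario Revisited}\label{sec:smoking}

In the running example of~\cite{JKZ}, adapted from~\cite{Pearl}, smoking $S$ acts on
cancer $C$ only through tar $T$, and a hidden variable $H$ influences both $S$ and
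$C$. The observed state is
\[
\mat\omega^{ijk}=\mat f_j^{ik}\,\mat g_i^j,
\qquad\text{where}\qquad
\mat f_j^{ik}=\sum_{l\in H}\mat h^l\,\mat s_l^i\,\mat c_{jl}^k ,
\]
and $\mat h,\mat s,\mat g,\mat c$ are the mechanisms producing $H,S,T,C$. Summing over
$k$ removes $\mat c$, and with it the index $j$, so $\mat f$ is a 2-comb. If we force
$S=i$, the probability of $C=k$ becomes
\[
\sum_{j,l}\mat g_i^j\,\mat h^l\,\mat c_{jl}^k=\sum_j\mat g_i^j\,\mat f_j^{\bl k}.
\]

Take binary variables and the data of~\cite{JKZ}, listed in lexicographic order:
$\mat\omega=(0.5,\,0.1,\,0.01,\,0.02,\,0.1,\,0.05,\,0.02,\,0.2)$. Adding neighbouring
entries gives the marginal $(0.6,\,0.03,\,0.15,\,0.22)$. Normalising and dividing
gives
\[
\mat g=\begin{pmatrix}20/21&\ 15/37\\ 1/21&\ 22/37\end{pmatrix},
\qquad
\mat f\approx\begin{pmatrix}0.525&\ 0.210\\ 0.105&\ 0.420\\
0.247&\ 0.034\\ 0.123&\ 0.336\end{pmatrix}.
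\]
Hence $\mat f_0^{\bl1}\approx0.228$ and $\mat f_1^{\bl1}\approx0.756$. The probability of
cancer is about $25\%$ when we force $S=0$ and about $54\%$ when we force $S=1$, in
agreement with~\cite{JKZ}.

\section{The General Case of One Intervened Variable}\label{sec:general}

We recall the setting of~\cite{JKZ}. For a dag $G$, the morphisms of $\Syn$ are
string diagrams built from copying, discarding, uniform states, and one generator
for each node, going from its parents to the node. A \emph{model} is a functor
$\mathcal F\colon\Syn\to\Stoch$ preserving this structure, and we write its values in
bold. For a node $X$ with generator $x\colon Y\to X$, where $Y$ is the product of the
parents of $X$, the endofunctor $\cut$ replaces $x$ by discarding followed by the
uniform state. It fixes all other generators.

The identification theorem concerns diagrams of the shape
\begin{equation}\label{eq:shape}
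\omega\ =\quad
\begin{tikzpicture}[scale=.7,baseline=0pt]
\draw (0,-2.8)--(0,.15);
\draw (1,-2.8)--(1,.15);
\draw (2.2,-2.8)--(2.2,1.75);
\draw (.5,.15)--(.5,1.75);
\draw (1.35,1.75)--(1.35,2.5) node[above] {$C$};
\draw (0,-1.1) to[out=180,in=-90] (-2.2,.3) -- (-2.2,2.5) node[above] {$A$};
\draw (1,-.65) to[out=180,in=-90] (-1.3,.4) -- (-1.3,2.5) node[above] {$X$};
\draw (.5,.95) to[out=180,in=-90] (-.4,1.6) -- (-.4,2.5) node[above] {$B$};
\node[cp] at (0,-1.1) {};
\node[cp] at (1,-.65) {};
\node[cp] at (.5,.95) {};
\node[bx,minimum width=20mm] at (1.1,-2.8) {$f_1$};
\node[bx] at (1,-1.45) {$x$};
\node[bx,minimum width=11mm] at (.5,.15) {$g$};
\node[bx,minimum width=16mm] at (1.35,1.75) {$f_2$};
\node[right] at (1,-2.13) {\scriptsize $Y$};
\node[right] at (2.2,-.5) {\scriptsize $H$};
\end{tikzpicture}
\end{equation}
in which $f_1\colon I\to A\otimes Y\otimes H$, $g\colon A\otimes X\to B$ and
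$f_2\colon B\otimes H\to C$ do not contain $x$. The observational state is
$\mat\omega=\mathcal F(\omega)$ and the interventional state is
$\mat\omega'=\mathcal F(\cut(\omega))$. We use the indices $i\in A$, $u,v,w\in X$,
$j\in B$ and $k\in C$.

Theorem~8.1 of~\cite{JKZ} asserts that $\mat\omega'$ is computable from $\mat\omega$.
Full support is implicit there, since the proof applies comb disintegration. We
will see in Section~\ref{sec:zeros} that some such assumption is necessary.

\begin{theorem}\label{thm:id}
Let $\omega$ have the shape~\eqref{eq:shape}, and suppose that
$\mat\omega^{iuj\bl}>0$ for all $i,u,j$, for instance that $\mat\omega$ has full
support. Then
\begin{equation}\label{eq:id}
(\mat\omega')^{iujk}=\frac{\mat g_{iu}^j}{|X|}\sum_{v}\frac{\mat\omega^{ivjk}}{\mat g_{iv}^j},
\qquad\text{where}\qquad
\mat g_{iu}^j=\frac{\mat\omega^{iuj\bl}}{\mat\omega^{iu\bl\bl}} .
\end{equation}
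\end{theorem}

\begin{proof}
Put $\mat f_j^{iuk}=\sum_{y,h}(\mat f_1)^{iyh}\,\mat x_y^u\,(\mat f_2)_{jh}^k$. Summing
over $k$ removes $\mat f_2$ and leaves a state independent of $j$, so $\mat f$ is a
2-comb. Summing over $u$ removes $\mat x$. Since the cut only replaces $\mat x_y^u$ by
$1/|X|$, we read off from~\eqref{eq:shape} that
\begin{equation}\label{eq:both}
\mat\omega^{iujk}=\mat g_{iu}^j\,\mat f_j^{iuk}
\qquad\text{and}\qquad
(\mat\omega')^{iujk}=\frac{\mat g_{iu}^j}{|X|}\,\mat f_j^{i\bl k}.
\end{equation}
The first equation is a comb factorisation, with $A\otimes X$ as first variable.
Substituting its solution from Section~\ref{sec:comb} into the second
gives~\eqref{eq:id}. \QED
\end{proof}

\noindent Equation~\eqref{eq:id} is the formula of Tian and Pearl~\cite{TP} for a
uniformly randomised $X$, written for the blocks of variables in~\eqref{eq:shape}.
See~\cite{BNS} for its use as an inverse weighting formula.

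\section{Distributions with Zeros}\label{sec:zeros}

The proofs above are complete, and this section only addresses their hypothesis.
Without any support assumption, identification fails already for the dag $X\to B$.
If $X$ is always $0$, then the column $\mat g_1$ has no influence on $\mat\omega$, but
it does appear in $\mat\omega'$.

The right assumption is a version of the usual positivity requirement of causal
inference. Say that $\mat\omega$ has \emph{overlap} if, for each pair $(i,j)$, the
numbers $\mat\omega^{iuj\bl}$ are either positive for all $u$ or zero for all $u$.

\begin{proposition}\label{prop:overlap}
\begin{enumerate}
\item[(a)] If $\omega$ has the shape~\eqref{eq:shape} and $\mat\omega$ has overlap,
then $(\mat\omega')^{iujk}$ is given by~\eqref{eq:id} when $\mat\omega^{iuj\bl}>0$, and
is zero otherwise.
\item[(b)] There is a diagram of the shape~\eqref{eq:shape} with the following
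property. If $|B|,|C|\geq2$, then every state on $A\otimes X\otimes B\otimes C$ without
overlap is the observational state of two models with different interventional
states.
\end{enumerate}
\end{proposition}

\begin{proof}
Equations~\eqref{eq:both} hold in every model, with $\mat f$ a 2-comb. Summing the
first over $j$ and $k$ shows that $\mat f_j^{iu\bl}=\mat\omega^{iu\bl\bl}$. Summing both
over $k$ alone then gives
\begin{equation}\label{eq:marg}
\mat\omega^{iuj\bl}=\mat g_{iu}^j\,\mat\omega^{iu\bl\bl}
\qquad\text{and}\qquad
(\mat\omega')^{iuj\bl}=\mat g_{iu}^j\,\mat\omega^{i\bl\bl\bl}/|X| .
\end{equation}

For (a), fix $i,u,j$. If $\mat\omega^{iuj\bl}>0$, then overlap and~\eqref{eq:marg} give
$\mat g_{iv}^j=\mat\omega^{ivj\bl}/\mat\omega^{iv\bl\bl}>0$ for every $v$, so~\eqref{eq:id}
follows from~\eqref{eq:both}. If $\mat\omega^{iuj\bl}=0$, then $\mat g_{iu}^j=0$ or
$\mat\omega^{iu\bl\bl}=0$. By overlap, the latter implies $\mat\omega^{i\bl\bl\bl}=0$. In
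both cases $(\mat\omega')^{iuj\bl}=0$.

For (b), take the dag with edges $A\to B$, $X\to B$ and $B\to C$, together with a
hidden parent $U$ of $A$, $X$ and $C$. Its diagram has the shape~\eqref{eq:shape} with
$Y=H=U$. Given a state $\mat\omega$, interpret $U$ as $A\times X$ with distribution
$\mat\omega^{iu\bl\bl}$, and the generators of $A$ and $X$ as the projections. Set
\[
\mat g_{iu}^j=\mat\omega^{iuj\bl}/\mat\omega^{iu\bl\bl},
\qquad
(\mat f_2)_{jiu}^k=\mat\omega^{iujk}/\mat\omega^{iuj\bl},
\]
filling the columns with zero denominator by arbitrary distributions. Each such
model has observational state $\mat\omega$, and
\[
(\mat\omega')^{ivjk}=\frac{\mat g_{iv}^j}{|X|}\sum_w\mat\omega^{iw\bl\bl}\,(\mat f_2)_{jiw}^k .
\]
If overlap fails, choose $i,j,u,v$ with $\mat\omega^{iuj\bl}=0<\mat\omega^{ivj\bl}$. When
$\mat\omega^{iu\bl\bl}=0$, the entry $\mat g_{iu}^j$ can be any number in $[0,1]$, and
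changing it changes $(\mat\omega')^{iuj\bl}$ by~\eqref{eq:marg}. When
$\mat\omega^{iu\bl\bl}>0$, the entry $(\mat f_2)_{jiu}^k$ can be any number in $[0,1]$, and
it occurs in $(\mat\omega')^{ivjk}$ with a positive coefficient. \QED
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

Comb disintegration amounts to one equation in one unknown channel. Solving it
gives existence, uniqueness and both factors at once, and the identification
theorem follows by substitution. String diagrams keep their role of exposing the
shape~\eqref{eq:shape} in a causal structure, while the factorisation itself needs
no diagrammatic reasoning.

The argument divides matrix entries, so it belongs to \Stoch, as do the theorems it
proves. It does not replace the axiomatic treatments of~\cite{JSS,SS}. It would be
interesting to know in which of those settings the comb can likewise be eliminated
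before the channel is found.

\end{document}
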